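# A sharp solvability criterion for the fractional $p$-Laplace evolution equation with an arbitrary source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t+(-\Delta)^s_pu=g(u)+f$ in a bounded open set. We give a sufficient condition and a necessary condition for local solvability. For radially nonincreasing data they match up to constants, for every continuous nondecreasing nonnegative source. As a consequence we characterise the sources for which all $L^r$ data are solvable, $1\le r<\infty$. For $g(u)=|u|^{q-2}u$ this extends the existence theorem of Gal and Warma to the optimal range, including the critical exponent. We also prove uniqueness.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be any nonempty bounded open set, $0<s<1$, $1<p<\infty$ and $Q_T=\Omega\times(0,T)$. Functions on $\Omega$ are extended by zero. We consider

$$u_t+\mathcal Lu=g(u)+f\ \text{ in }Q_T,\qquad u=0\ \text{ outside }\Omega,\qquad u(0)=u_0, \tag{P}$$

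where

$$\mathcal Lu(x)=\mathrm{P.V.}\int_{\mathbb R^N}|u(x)-u(y)|^{p-2}(u(x)-u(y))K(x,y)\,dy .$$

The kernel is symmetric and measurable, with $\Lambda^{-1}\le |x-y|^{N+sp}K(x,y)\le\Lambda$. The model case is $\mathcal L=(-\Delta)_p^s$. Put

$$\sigma=sp/N,\qquad W=\{v\in W^{s,p}(\mathbb R^N):v=0\text{ a.e. outside }\Omega\}.$$

For $g(u)=|u|^{q-2}u$, the scaling exponent is $r_c=N(q-p)/(sp)$.

Let $\mathcal S(w_0,h)$ denote the usual $L^1$ mild solution of $w_t+\mathcal Lw=h$, $w(0)=w_0$; see Section 2. A **solution** of (P) is a function $u\in C([0,T];L^1(\Omega))$ with $g(u)\in L^1(Q_T)$ and $u=\mathcal S(u_0,g(u)+f)$.

### Previous results

Gal and Warma [GW], following Akagi's work on the local $p$-Laplacian [A], treat $g(u)=|u|^{q-2}u$ under the assumptions

$$2\le p<q,\qquad r\ge2,\qquad r>r_c,\qquad u_0\in L^r,\qquad f\in W^{1,p'}(0,T;V^*)\cap L^1(0,T;L^r),$$

where $V=W\cap L^r$. They construct a local *strong solution*. This means that

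$$u\in L^\infty(0,T;L^r)\cap L^p(0,T;W)\cap L^q(Q_T)\cap W^{1,2}_{\rm loc}((0,T);L^2),\qquad u_t\in L^{q'}(0,T;V^*),$$

the equation holds in $V^*$ for a.e. $t$, and $u(t)\to u_0$ in $L^r$. Their solution also satisfies

$$|u|^{\frac{r-2}p}u\in L^p(0,T;W),\quad \mathcal Lu\in L^{p'}(0,T;W^*),\quad t^{1/p}u\in C_w([0,T];W),\quad \sqrt t\,u_t\in L^2(Q_T). \tag{1}$$

This is the best result I know for $L^r$ data when $p\ne2$. Other work treats bounded data [GT], or $L^1$ data with a prescribed right-hand side [MRT, AABP].

More is known for linear diffusion.

- The $L^r$ theory for powers is due to Weissler [W] and Brezis–Cazenave [BC]. Baras and Pierre [BP] gave a dual solvability criterion for convex sources.
- Laister, Robinson, Sierżęga and Vidal-López [LRSV] characterised the nondecreasing sources for which all nonnegative $L^r$ data have $L^r$-bounded solutions. See [L] for the fractional Laplacian.
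- Optimal singularities of the data are known for powers [HI] and powers with logarithmic factors [FHIL1]. They are also known for convex supercritical sources for which $g'(u)\int_u^\infty d\xi/g(\xi)$ has a limit [FHIL2]. Related existence theories are in [IIK, FHL].

For nonlinear diffusion, Ishige, Miyake and Sato [IMS] found the optimal singularities for the porous medium equation with a power source.

### New results

Throughout, $G:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, and $g:\mathbb R\to\mathbb R$ is continuous with $|g(\xi)|\le G(|\xi|)$. Set

$$I(k)=1+\int_1^k\frac{G(\xi)}{\xi^{p+\sigma}}\,d\xi\qquad(k\ge1).$$

A constant is *structural* if it depends only on $N,s,p,\Lambda$ and the parameter $\lambda$ below. In particular it does not depend on $G$ or $\Omega$.

**Theorem 1 (sufficient condition).** *For each $\lambda>1$ there is a structural $\varepsilon_0>0$ with the following property. Let $u_0\in L^1(\Omega)$, $f\in L^1(Q_{T_1})$ and $0\le\eta\in L^1(0,T_1)$, and put*

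$$A(k)=\int_\Omega(|u_0|-k)_+\,dx+\iint_{Q_{T_1}}(|f|-k\eta(t))_+\,dx\,dt .$$

*If*

$$\limsup_{k\to\infty}A(k)^\sigma I(\lambda k)<\varepsilon_0,$$

*then (P) has a solution for some $T>0$. It can be taken nonnegative if $u_0,f\ge0$ and $g=G$ on $[0,\infty)$.*

For $0\le u_0\in L^1(\Omega)$ and $z\in\Omega$, define (with $\sup\emptyset=0$)

$$M_z(k)=\sup\Big\{k|B|:\ B\text{ a ball centred at }z,\ \int_Bu_0\ge k|B|\Big\}.$$

**Theorem 2 (necessary condition).** *Let $p>2N/(N+s)$, $f\ge0$, and $g=G$ on $[0,\infty)$. For each $\lambda>1$ there is a structural $C_0$ such that, if (P) has a nonnegative solution, then*

$$\limsup_{k\to\infty}M_z(k)^\sigma I(k/\lambda)\le C_0\qquad\text{for every }z\in\Omega .$$

*The same holds if $u\geq0$ is only a solution on $[t_0,T]$ for each $t_0>0$, is bounded in $L^1(\Omega)$, and tends to $u_0$ in $\mathcal D'(\Omega)$ as $t\to0$.*

If $u_0$ is radially nonincreasing about $z$, then $M_z(k)\ge\int(u_0-k)_+$. To see this, enlarge the ball $\{u_0>k\}$ until the mean of $u_0$ over it equals $k$. For such data and $f=0$, the two conditions therefore differ only by a structural constant and by the factor $\lambda$, which may be arbitrarily close to $1$.

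For $1\le r<\infty$, consider the condition

$$G(k)=O(k^{p-1+\sigma r})\ \text{ if }r>1,\qquad\qquad\int_1^\infty \frac{G(\xi)}{\xi^{p+\sigma}}\,d\xi<\infty\ \text{ if }r=1. \tag{$G_r$}$$

**Theorem 3 (Lebesgue spaces).**

*(a) Assume $(G_r)$. For all $u_0\in L^r$ and $f\in L^1(0,T_1;L^r)$, (P) has a solution $u\in C([0,T];L^r)$ for some $T>0$. If $r>1$, then*

$$|u|^{\frac{r-2}p}u\in L^p(0,T;W),\qquad G(|u|)|u|^{r-1}\in L^1(Q_T).$$

*If $r>1$ and $G(k)=o(k^{p-1+\sigma r})$, one may take any $T\le T_1$ with $T+\int_0^T\|f\|_r\,dt\le c$. Here $c>0$ depends on $u_0$ and $f$ only through an upper bound for $\|u_0\|_r$.*

*(b) Let $p>2N/(N+s)$, $f=0$, and $g=G$ on $[0,\infty)$. If $(G_r)$ fails, some $0\le u_0\in L^r$ admits no nonnegative solution, even in the wider class of Theorem 2.*

For $G(\xi)=\xi^{q-1}$, condition $(G_r)$ reads

$$r>1\ \text{ and }\ r\ge r_c,\qquad\text{or}\qquad r=1>r_c. \tag{2}$$

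**Theorem 4 (power sources).** *Let $g(u)=|u|^{q-2}u$ with $q>\max(p,2)$. Assume (2), $u_0\in L^r$ and $f\in L^1(0,T_1;L^r)$.*

*(a) If $p,r\ge2$ and $f\in W^{1,p'}(0,T_1;V^*)$, the solution in Theorem 3(a) can be taken to be a strong solution satisfying (1).*

*(b) If $f\in L^1(0,T_1;L^\infty)$, the solution in Theorem 3(a) is the only solution in*

$$C([0,T];L^r)\cap\bigcup_{\delta>0}L^{q-1+\delta}(Q_T).$$

*It is bounded for $t>0$, and $t\|u(t)\|_\infty^{q-2}\to0$ as $t\to0$. If $r>r_c$, one may replace $C([0,T];L^r)$ by $L^\infty(0,T;L^r)$. In particular, the strong solutions of [GW] are unique for such $f$.*

Theorems 3 and 4 contain the existence theorem of [GW]. They add the endpoint $r=r_c$, the ranges $r<2$ and $p<2$, forcing without time regularity, uniqueness, and optimality.

**Corollary 5 (a threshold for every source).** *Let $p>2N/(N+s)$, $f=0$, and $g=G$ on $[0,\infty)$. If $I$ is bounded, every $0\le u_0\in L^1$ has a nonnegative solution. Otherwise there are $0\le\psi\in L^1$ and $\kappa_*\in(0,\infty)$ such that $u_0=\kappa\psi$ has a nonnegative solution for $0<\kappa<\kappa_*$ and none for $\kappa>\kappa_*$.*

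*If $0\in\Omega$, the following profiles, restricted to a small ball about $0$, have this property.*

| $G(\xi)$ | $\psi$, with $\rho=\lvert x\rvert$ |
|---|---|
| $\xi^{q-1}$, $q>p+\sigma$ | $\rho^{-sp/(q-p)}$ |
| $\xi^{p-1+\sigma}$ | $\rho^{-N}(\log\frac1\rho)^{-1-N/(sp)}$ |
| $\exp(\xi^\beta)$, $\beta>0$ | $(sp\log\frac1\rho)^{1/\beta}$, with $\kappa_*=1$ |

To my knowledge, the matching pair of Theorems 1 and 2 and the general dichotomy in Corollary 5 are new even for $p=2$. They need no convexity, doubling or regular growth of $G$. They do not contain the whole-space results for Morrey or measure data in [HI, IMS], or the thresholds under spatial dilation in [FHIL2].

The restriction $p>2N/(N+s)$ cannot be removed from Theorem 2. If it fails, $I$ is unbounded for $G(\xi)=\xi$, yet Picard iteration solves that problem for all $L^1$ data.

The proofs use several classical devices: truncations in the style of De Giorgi and Stampacchia, monotone iteration, Moser's decreasing test functions, and Nagumo's uniqueness argument. The new steps are the two recursions over levels in Sections 3 and 4.

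## 2. Preliminaries

Write

$$\mathcal E(v,\varphi)=\iint_{v(x)>v(y)}(v(x)-v(y))^{p-1}(\varphi(x)-\varphi(y))K\,dx\,dy,\qquad \Phi(v)=\tfrac1p\mathcal E(v,v).$$

The functional $\Phi$ is convex and lower semicontinuous on $L^2(\Omega)$, with dense domain $W\cap L^2$.

Let $w_0\in L^2$ and $h\in L^2(Q_T)$. By [B, Theorem 3.6] there is a unique $w\in C([0,T];L^2)$ with $w(0)=w_0$, $\sqrt t\,w_t\in L^2(Q_T)$, $\Phi(w)\in L^1(0,T)$ and

$$\int_\Omega w_t\varphi+\mathcal E(w,\varphi)=\int_\Omega h\varphi\qquad(\varphi\in W\cap L^2,\ \text{a.e. }t).$$

We call $w$ an *$L^2$ solution*. The function $\Phi(w)$ is locally absolutely continuous on $(0,T]$, and on $[0,T]$ if $w_0\in W$. Moreover

$$\|w_t\|_2^2+\frac d{dt}\Phi(w)=\int_\Omega hw_t. \tag{3}$$

If $\beta$ is Lipschitz and nondecreasing with $\beta(0)=0$, then $\mathcal E(w,\beta(w-\tilde w))\ge\mathcal E(\tilde w,\beta(w-\tilde w))$, because the integrands are ordered. This gives the standard complete accretivity estimate (cf. [MRT])

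$$\|(w-\tilde w)_+(t)\|_r\le\|(w_0-\tilde w_0)_+\|_r+\int_0^t\|(h-\tilde h)_+\|_r\qquad(1\le r\le\infty), \tag{4}$$

and the same estimate without positive parts.

The solution map therefore extends continuously to a map

$$\mathcal S:L^1(\Omega)\times L^1(Q_T)\to C([0,T];L^1(\Omega)).$$

This map is odd and order preserving, and its solutions can be restarted at any time. Truncating the data shows that it still satisfies (4).

**Lemma 6.** *If $w_0\in L^1$ and $H\in L^1(Q_T)$, the set $\{\mathcal S(w_0,h):|h|\le H\}$ is relatively compact in $C([0,T];L^1)$.*

*Proof.* Replace $w_0$ by $\tilde w_0\in C_c^\infty(\Omega)$ and truncate $h$ at height $n$. This changes each solution by at most $\|w_0-\tilde w_0\|_1+\|(H-n)_+\|_1$, which is arbitrarily small. By (3), the modified family is bounded in $L^\infty(0,T;W)\cap W^{1,2}(0,T;L^2)$. Since $W$ embeds compactly in $L^1(\Omega)$, that family is relatively compact by the Arzelà–Ascoli theorem. So the original family is totally bounded. ∎

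For $k>0$, put $\mu(v,k)=|\{|v|>k\}|$, $m(v,k)=\int(|v|-k)_+$, and

$$D^+(v,k)=\iint_{v(x)>k\ge v(y)}(v(x)-v(y))^{p-1}K\,dx\,dy,\qquad D(v,k)=D^+(v,k)+D^+(-v,k).$$

**Lemma 7.** *Let $w=\mathcal S(w_0,h)$, and let $\ell:[0,T]\to(0,\infty)$ be absolutely continuous. Then*

$$m(w(t),\ell(t))+\int_0^tD(w,\ell)\le m(w_0,\ell(0))+\int_0^t\!\!\int_{\{|w|>\ell\}}(|h|-\ell'). \tag{5}$$

*For $v\in L^1(\Omega)$, $\theta>1$ and $r>1$,*

$$k^{p-1}\mu(v,k)\le C_\theta\,\mu(v,k/\theta)^\sigma D(v,k), \tag{6}$$

$$\Phi\big(|v|^{\frac{r-2}p}v\big)\le C_r\int_0^\infty k^{r-2}D(v,k)\,dk,\qquad \int_0^\infty D(v,k)\,dk=p\,\Phi(v). \tag{7}$$

*The constants do not depend on $\Omega$.*

*Proof.* Let $\beta_\delta(\xi)=\min(\xi_+/\delta,1)$, and let $J_\delta$ be its primitive vanishing at $0$. For an $L^2$ solution, testing with $\beta_\delta(w-\ell)$ gives

$$\Big[\int_\Omega J_\delta(w-\ell)\Big]_0^t+\int_0^t\mathcal E(w,\beta_\delta(w-\ell))=\int_0^t\!\!\int_\Omega(h-\ell')\beta_\delta(w-\ell).$$

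The integrand in $\mathcal E$ is nonnegative. By approximation and Fatou's lemma, the relation holds with "$\le$" for all $L^1$ data. Let $\delta\to0$, using Fatou's lemma again, and add the corresponding inequality for $-w$. This proves (5).

For (6), let $E=\{|v|>k/\theta\}$; we may assume $|E|>0$. Comparison with the ball of volume $|E|$ centred at $x$ gives the Savin–Valdinoci inequality [DPV, Lemma 6.1]

$$\int_{\mathbb R^N\setminus E}|x-y|^{-N-sp}\,dy\ge c|E|^{-\sigma}.$$

If $v(x)>k$ and $y\notin E$, then $v(y)\le k$ and $v(x)-v(y)\ge(1-1/\theta)k$. Integrating over these pairs, and doing the same for $-v$, gives (6).

Finally, by Tonelli's theorem,

$$\int_0^\infty k^{r-2}D(v,k)\,dk=\iint_{v(x)>v(y)}(v(x)-v(y))^{p-1}\Big(\int_{v(y)}^{v(x)}|\xi|^{r-2}d\xi\Big)K\,dx\,dy .$$

The case $r=2$ is the identity in (7). The inequality in (7) follows, as in [GW], from Hölder's inequality

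$$\Big(\int_{b'}^b|\xi|^{(r-2)/p}d\xi\Big)^p\le(b-b')^{p-1}\int_{b'}^b|\xi|^{r-2}d\xi.\qquad∎$$

Suppose $\|w_0\|_1+\|h\|_{L^1(Q_T)}\le M$. Then $\mu(w(t),k/2)\le2M/k$ by (4), and $\int_0^TD(w,k)\le M$ by (5). Hence (6) gives

$$|\{(x,t)\in Q_T:|w|>k\}|\le CM^{1+\sigma}k^{-(p-1+\sigma)}. \tag{8}$$

## 3. Proof of Theorem 1

We fix $\varepsilon_0$ in Step 2. Take $0<\varepsilon\le\varepsilon_0$ and $k_0\ge1$ such that

$$A(k)^\sigma I(\lambda k)\le\varepsilon\qquad(k\ge k_0). \tag{9}$$

Put $\theta=\lambda^{1/5}$ and

$$k_j=\theta^jk_0,\quad I_j=I(k_j),\quad A_j=A(k_j),\quad y_j=\Big(\frac{\varepsilon}{I_{j+5}}\Big)^{1/\sigma},\quad d_j=\frac{I_{j+3}-I_{j+2}}{I_{j+3}} .$$

Then $A_j\le y_j$, the sequence $y_j$ is nonincreasing, and $0\le d_j\le1$. Moreover,

$$\begin{aligned}\sum_{i\ge j}d_iy_i&\le3y_j+\varepsilon^{1/\sigma}\sum_{i\ge j+3}\frac{I_{i+3}-I_{i+2}}{I_{i+3}^{1+1/\sigma}}\\&\le3y_j+\varepsilon^{1/\sigma}\int_{I_{j+5}}^\infty\xi^{-1-1/\sigma}d\xi=(3+\sigma)y_j.\end{aligned} \tag{10}$$

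Define moving levels

$$\ell_j(t)=k_j\omega(t),\qquad\omega(t)=1+\int_0^t\eta+\frac{tG(k_3)}{k_0},$$

and take any $T\in(0,T_1]$ with $\omega(T)\le\theta$. On $[0,T]$ we have

$$k_j\le\ell_j\le k_{j+1},\qquad \ell_j'\ge k_j\eta+G(k_3).$$

For a measurable $v:Q_T\to[0,\infty)$, let

$$P_j(v)=\iint_{\{v>\ell_j\}}G(v)\,dx\,dt .$$

Call $v$ *admissible* if $P_j(v)\le y_j$ for all $j\ge2$. In that case

$$\|G(v)\|_{L^1(Q_T)}\le y_2+G(k_3)|Q_T|. \tag{11}$$

Let $v$ be admissible and set $w=\mathcal S(|u_0|,G(v)+|f|)\ge0$. We show that $w$ is admissible. Write $m_j(t),\mu_j(t),D_j(t)$ for $m,\mu,D$ evaluated at $(w(t),\ell_j(t))$.

**Step 1: $m_j\le2y_j$ on $[0,T]$ for all $j\ge0$.** By (5),

$$m_j(t)+\int_0^tD_j\le A_j+\int_0^t\!\!\int_{\{w>\ell_j\}}\big(G(v)-G(k_3)\big)<\infty. \tag{12}$$

Since $\ell_2\le k_3$, the right side is at most $A_j+P_2(v)$. This proves the claim for $j=0,1$.

Let $j\ge2$ and assume $m_{j-2}\le2y_{j-2}$. Then

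$$\mu_{j-1}\le \frac{m_{j-2}}{\ell_{j-1}-\ell_{j-2}}\le \frac{Cy_{j-2}}{k_j}.$$

Monotonicity of $G$ gives $G(k_{j+2})k_j^{1-p-\sigma}\le C(I_{j+3}-I_{j+2})$. Also $y_{j-2}^\sigma=\varepsilon/I_{j+3}$. Therefore (6) yields

$$G(k_{j+2})\mu_j\le CG(k_{j+2})k_j^{1-p-\sigma}y_{j-2}^\sigma D_j\le C_1\varepsilon\, d_jD_j, \tag{13}$$

with $C_1$ structural. Insert $G(v)\le G(k_{j+2})+G(v)\mathbf 1_{\{v>\ell_j\}}$ in (12). If $C_1\varepsilon\le\frac12$, then (13) absorbs the first term, and

$$m_j(t)+\frac12\int_0^tD_j\le A_j+P_j(v)\le2y_j\qquad(j\ge2). \tag{14}$$

This closes the induction.

**Step 2: $w$ is admissible.** On $\{\ell_i<w\le\ell_{i+1}\}$ we have $G(w)\le G(k_{i+2})$. By (13) and (14), for $j\ge2$,

$$P_j(w)\le\sum_{i\ge j}G(k_{i+2})\int_0^T\mu_i\le2C_1\varepsilon\sum_{i\ge j}d_i\big(A_i+P_i(v)\big). \tag{15}$$

By (10), this is at most $4C_1(3+\sigma)\varepsilon y_j$. So $w$ is admissible if we choose $\varepsilon_0=[4C_1(3+\sigma)]^{-1}$. This choice also gives $C_1\varepsilon\le\frac12$.

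**Step 3: a majorant.** Let $U_0=0$ and $U_{n+1}=\mathcal S(|u_0|,G(U_n)+|f|)$. These functions are admissible and increase with $n$. By (11) and (4) they are bounded in $L^1(Q_T)$. By monotone convergence, their limit $U$ is admissible and $G(U_n)\to G(U)$ in $L^1(Q_T)$. Hence

$$U=\mathcal S(|u_0|,G(U)+|f|).$$

If $u_0,f\ge0$ and $g=G$ on $[0,\infty)$, then $U$ is the required nonnegative solution.

**Step 4: the general case.** The set $\{v\in C([0,T];L^1):|v|\le U\}$ is closed and convex. By comparison, it is invariant under $v\mapsto\mathcal S(u_0,g(v)+f)$. This map is continuous by dominated convergence and (4). Its range is relatively compact by Lemma 6. Schauder's theorem gives a solution $u$ with $|u|\le U$. ∎

## 4. Proof of Theorem 2

Put $a=p-2+\sigma$. The assumption $p>2N/(N+s)$ means $a>0$. In this section $\theta=\lambda^{1/3}$.

Fix $z\in\Omega$, and let $B[b]$ be the ball centred at $z$ of volume $b$. For a structural $\tau_0\in(0,1]$ chosen below, define

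$$Q(M,k)=B[M/k]\times(0,\tau_0M^\sigma k^{-a}).$$

These cylinders increase with $M$ and decrease with $k$. Given integrable $u_0,h\ge0$, let

$$\nu(M,k)=\int_{B[M/k]}u_0+\iint_{Q(M,k)}h .$$

**Lemma 8.** *There are structural $\tau_0,c_1>0$ with the following property. Let $u=\mathcal S(u_0,h)$ with $u_0,h\ge0$. Suppose $Q(M,k/\theta)\subset Q_T$ and $\nu(M,k)\ge M>0$. Then $\sup_t\|u(t)\|_1\ge M/\theta$, and*

$$\big|\{u>\theta^{-3}k\}\cap\big(Q(M,k/\theta)\setminus Q(M,k)\big)\big|\ge c_1M^{1+\sigma}k^{-1-a}.$$

*Proof.* The rescaling $k^{-1}u(z+(M/k)^{1/N}x,\,M^\sigma k^{-a}t)$ preserves the class of kernels and divides all masses by $M$. So we may assume $M=k=1$.

Restrict $u_0$ to $B[1]$ and $h$ to $Q(1,1)$, and divide both by $\nu(1,1)\geq1$. This gives data $w_0,h_0$ of total mass $1$, and $w=\mathcal S(w_0,h_0)$ satisfies $0\le w\le u$. By (8) and the layer-cake formula, every measurable $E\subset Q_T$ satisfies

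$$\iint_Ew^\gamma\le C_\gamma|E|^{1-\gamma/(1+a)}\qquad(0<\gamma<1+a). \tag{16}$$

The same holds for the solutions with truncated data.

Fix $\gamma\in(p-1,1+a)$, and define $\alpha>0$ by $(1+\alpha)(p-1)=\gamma$. Define $\delta>0$ by $(1+\delta)^p=\theta^{1/2}$, and put

$$\zeta(b)=1+\delta(1+b)^{-\alpha}\qquad(b\ge0).$$

Take $\varphi\in C_c^\infty(B[\theta])$ with $0\le\varphi\le1$ and $\varphi=1$ on $B[1]$. For $0\le v\in W$, the function $(\varphi\zeta(v))^p$ lies in $W\cap L^\infty$. We claim that

$$\mathcal E\big(v,(\varphi\zeta(v))^p\big)\le C\int_{B[\theta]}(1+v)^\gamma. \tag{17}$$

Consider a pair with $b=v(x)>b'=v(y)$. It contributes positively only if $\varphi(x)\zeta(b)>\varphi(y)\zeta(b')$. In that case $\varphi(x)>\varphi(y)$, so $x\in B[\theta]$, and

$$\varphi(x)\big(\zeta(b')-\zeta(b)\big)<\big(\varphi(x)-\varphi(y)\big)\zeta(b').$$

By convexity, $\zeta(b')-\zeta(b)\ge\delta\alpha(1+b)^{-1-\alpha}(b-b')$. Hence

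$$\varphi(x)(b-b')\le C(1+b)^{1+\alpha}\big(\varphi(x)-\varphi(y)\big).$$

Since $\zeta(b)\le\zeta(b')$, we also have

$$(\varphi(x)\zeta(b))^p-(\varphi(y)\zeta(b'))^p\le C\varphi(x)^{p-1}\big(\varphi(x)-\varphi(y)\big).$$

The contribution of the pair is therefore at most $C(1+b)^\gamma|\varphi(x)-\varphi(y)|^pK(x,y)$. Integrating in $y$ proves (17).

Let $Z(b)=\int_0^b\zeta^p$, so that $b\le Z(b)\le\theta^{1/2}b$. Test the equation with truncated data by $(\varphi\zeta(w))^p$. Use (16) and (17), and then remove the truncation. For $\tau_0\le t\le\theta^a\tau_0$ this gives

$$\theta^{1/2}\int_{B[\theta]}w(t)\ge\int\varphi^pZ(w(t))\ge1-C\tau_0^{1-\gamma/(1+a)} .$$

Choose $\tau_0$ so that the right side is at least $\theta^{-1/2}$. Then $\int_{B[\theta]}w(t)\ge1/\theta$, which proves the first assertion.

Let $E=\{w>\theta^{-3}\}\cap(B[\theta]\times(\tau_0,\theta^a\tau_0))$. Since $a>0$, we may use (16) with exponent $1$:

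$$(\theta^a-1)\tau_0(\theta^{-1}-\theta^{-2})\le\iint_Ew\le C|E|^{a/(1+a)}.$$

Thus $|E|\ge c_1$. ∎

*Proof of Theorem 2.* Let $u\ge0$ be a solution, $h=G(u)+f$, and $L>\sup_t\|u(t)\|_1$. Put $R=\theta^{\max(1,a/\sigma)}$, so that

$$Q(M,k/\theta)\subset Q(RM,k).$$

Choose $k_0\ge1$ with $Q(R\theta L,k_0/\theta)\subset Q_T$. Apart from structural constants, $k_0$ depends only on $L$, $T$ and $\operatorname{dist}(z,\partial\Omega)$.

For $k\ge k_0$, let $\mathcal M(k)$ be the largest $M\in[0,R\theta L]$ with $\nu(M,k)\ge M$. It exists by continuity. The first assertion of Lemma 8 gives $\mathcal M(k)\le\theta L$.

Let $k\ge\theta k_0$ and suppose $M=\mathcal M(k)>0$. Since $h\ge G(u)$, the second assertion of Lemma 8 gives

$$\nu(M,k/\theta)\ge(1+X)M,\qquad X=c_1G(\theta^{-3}k)\,k^{-1-a}M^\sigma .$$

If $1+X\ge R$, then $\nu(RM,k)\ge\nu(M,k/\theta)\ge RM$ and $M<RM\le R\theta L$. This contradicts the maximality of $M$. Hence $1+X<R$.

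Since $\nu$ is nondecreasing in its first argument, it follows that $\mathcal M(k/\theta)\ge(1+X)M$. Using $1-(1+X)^{-\sigma}\ge\sigma R^{-1-\sigma}X$, we obtain

$$\mathcal M(k)^{-\sigma}-\mathcal M(k/\theta)^{-\sigma}\ge cG(\theta^{-3}k)\,k^{1-p-\sigma}\ge\frac1{C_0}\int_{\theta^{-4}k}^{\theta^{-3}k}\frac{G(\xi)}{\xi^{p+\sigma}}\,d\xi,$$

with $C_0$ structural. Sum this over the levels $k,k/\theta,k/\theta^2,\dots$ that are at least $\theta k_0$. The result is

$$\mathcal M(k)^\sigma\big(I(k/\lambda)-I(k_0)\big)\le C_0\qquad(k\ge\lambda k_0).$$

If $B$ is centred at $z$ and $\int_Bu_0\ge k|B|$, then $M=k|B|$ satisfies $M\le L$ and $\nu(M,k)\ge M$. So $k|B|\le\mathcal M(k)$, and

$$(k|B|)^\sigma\big(I(k/\lambda)-I(k_0)\big)\le C_0 . \tag{18}$$

Such balls have $|B|\le L/k$. Absolute continuity of the integral of $u_0$ therefore gives $M_z(k)\to0$. Together with (18), this proves the theorem for solutions.

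For the wider class, let $B$ be as above and $\lambda k_0<k'<k$. Convergence in distributions and nonnegativity give $\int_Bu(t_0)\ge k'|B|$ for small $t_0$. Apply (18) on $[t_0,t_0+T/2]$, where $k_0$ can be chosen independently of $t_0$. Letting $k'\uparrow k$ gives (18) for $u_0$. ∎

## 5. Lebesgue spaces and thresholds

Since $I(2k)\ge cG(k)k^{1-p-\sigma}$, condition $(G_r)$ is equivalent, for every $r\ge1$, to

$$I(k)=O(k^{\sigma(r-1)}). \tag{19}$$

**Proof of Theorem 3(a).** Take $\lambda=2$. If $r=1$, choose $\eta=1$. Then $A(k)\to0$ and $I$ is bounded, so Theorem 1 applies.

Let $r>1$ and choose $\eta(t)=\|f(t)\|_r$. Then

$$r(r-1)\int_0^\infty k^{r-2}A(k)\,dk=\|u_0\|_r^r+\int_0^{T_1}\|f\|_r\,dt. \tag{20}$$

Since $A$ is nonincreasing, $A(k)=o(k^{1-r})$. By (19), condition (9) holds for any $\varepsilon>0$ once $k_0$ is large. Use the construction of Section 3, requiring also that $4C_1\varepsilon\le1-\theta^{1-r}$. Put

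$$\mathcal A=\sum_{j\ge2}k_j^{r-1}A_j,\qquad\Sigma(v)=\sum_{j\ge2}k_j^{r-1}P_j(v).$$

By (20), $\mathcal A<\infty$. Multiply (15) by $k_j^{r-1}$ and sum, using $\sum_{j\le i}k_j^{r-1}\le k_i^{r-1}/(1-\theta^{1-r})$. This gives

$$\Sigma(U_{n+1})\le\tfrac12\big(\mathcal A+\Sigma(U_n)\big).$$

Since $\Sigma(U_0)=0$, we get $\Sigma(U)\le\mathcal A$. In particular $G(U)U^{r-1}\in L^1(Q_T)$.

Now apply (14) with $v=w=U$. Since $k_j\mu(U(t),k_{j+2})\le Cm_j(t)$, we obtain $\sum_jk_j^r\sup_t\mu(U(t),k_j)<\infty$. Hence

$$\lim_{k\to\infty}\ \sup_{0\le t\le T}\int_{\{U(t)>k\}}U(t)^r\,dx=0. \tag{21}$$

Let $u$ be any solution with $|u|\le U$. Its continuity in $L^1$ and (21) give $u\in C([0,T];L^r)$. Apply (5) with constant level $k$, multiply by $k^{r-2}$ and integrate in $k$. By (7),

$$\int_0^T\Phi\big(|u|^{\frac{r-2}p}u\big)\le C\|u_0\|_r^r+C\iint_{Q_T}\big(G(U)+|f|\big)U^{r-1}<\infty .$$

Finally, suppose $G(k)=o(k^{p-1+\sigma r})$, so that $I(k)=o(k^{\sigma(r-1)})$. Take $T_1=T$ with $\int_0^T\|f\|_r\le1$. Then (20) gives $A(k)\le C(1+\|u_0\|_r^r)k^{1-r}$. Thus $k_0$ in (9) depends on the data only through a bound for $\|u_0\|_r$. The only remaining restriction is $\omega(T)\le\theta$, which gives the stated existence time. ∎

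**Proof of Theorem 3(b).** If (19) fails, there are $b_n\to\infty$ with

$$I(b_n/2)\,b_n^{-\sigma(r-1)}\ge n2^{n\sigma}.$$

Fix $z\in\Omega$ and let $B_n$ be the ball centred at $z$ with $b_n^r|B_n|=2^{-n}$. Discard finitely many indices so that $B_n\subset\Omega$, and put $u_0=\sup_nb_n\mathbf 1_{B_n}$.

Then $\|u_0\|_r^r\le\sum2^{-n}<\infty$, while $M_z(b_n)\ge2^{-n}b_n^{1-r}$. So $M_z(b_n)^\sigma I(b_n/2)\ge n$, and Theorem 2 excludes a nonnegative solution. ∎

**Proof of Corollary 5.** The bounded case follows from Theorem 1. If $I$ is unbounded, choose $b_n\uparrow\infty$ with $I(b_n)=2^{n\sigma}$. For large $n$, take balls $B_n\subset\Omega$ centred at $z$ with $b_n|B_n|=2^{-n}$, and put $\psi=\sup_nb_n\mathbf 1_{B_n}$. For $u_0=\kappa\psi$ and large $k$,

$$A(k)\le\kappa\sum_{b_n>k/\kappa}2^{-n}\le2\kappa\, I(k/\kappa)^{-1/\sigma},\qquad M_z(\kappa b_n)\ge\kappa\, I(b_n)^{-1/\sigma}.$$

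With $\lambda=2$, Theorem 1 gives existence for small $\kappa$, and Theorem 2 gives nonexistence for large $\kappa$. A nonnegative solution for one value of $\kappa$ dominates the iterates $U_n$ for every smaller value, and these then converge to a solution. So the solvable values of $\kappa$ form an interval.

The three explicit profiles are radially nonincreasing, so $M_0\ge A$. As $k\to\infty$ they satisfy, respectively,

- $A(k)\asymp\kappa^{r_c}k^{1-r_c}$ and $I(k)\asymp k^{\sigma(r_c-1)}$;
- $A(k)\asymp\kappa(\log k)^{-1/\sigma}$ and $I(k)\sim\log k$;
- $\sigma\log A(k)\sim-(k/\kappa)^\beta$ and $\log I(k)\sim k^\beta$.

Apply Theorems 1 and 2, taking $\lambda$ close to $1$ in the last case. ∎

## 6. Proof of Theorem 4

Here $G(\xi)=\xi^{q-1}$.

### (a) Strong solutions

Let $U$ be the majorant from Section 5. Since $r\ge2$, we have $U\in L^{q+r-2}(Q_T)\subset L^q(Q_T)$.

Consider a family of functions $v$ for which $k^r\mu(v,k)\to0$ uniformly as $k\to\infty$. By (6) and $q-p\le\sigma r$,

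$$k^{q-1}\mu(v,k)\le Ck^{q-p}\mu(v,k/2)^\sigma D(v,k)\le o(1)D(v,k).$$

Integrating in $k$ and using (7), we get for each $\delta>0$

$$\|v\|_q^q\le\delta\,\Phi(v)+C_\delta . \tag{22}$$

This applies to each single $v\in L^r$. So $V\subset L^q$, continuously by the closed graph theorem. By (21), it also applies uniformly to all $v$ with $|v|\le U(t)$ for some $t$.

Let $g_n$ be $g$ truncated at height $n$. Step 4 of Section 3 gives $u_n=\mathcal S(u_0,g_n(u_n)+f)$ with $|u_n|\le U$. By reflection and mollification in time, choose $f_i\in C^1([0,T];L^r)$ converging to $f$ in $W^{1,p'}(0,T;V^*)\cap L^1(0,T;L^r)$.

For fixed $n$, the $L^2$ solutions $w_i=\mathcal S(u_0,g_n(u_n)+f_i)$ converge to $u_n$ in $C([0,T];L^r)$ by (4). Testing with $w_i$ gives

$$\limsup_{i\to\infty}\ p\int_0^T\Phi(w_i)\le\tfrac12\|u_0\|_2^2+\iint_{Q_T}(U^q+|f|U).$$

So for large $i$, the $w_i$ are bounded in $L^p(0,T;V)\cap C([0,T];L^r)$ by a constant independent of $n$. Multiply (3) by the time variable and integrate by parts:

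$$\begin{aligned}\int_0^t\tau\|\partial_\tau w_i\|_2^2+t\Phi(w_i(t))={}&\int_0^t\Phi(w_i)+t\langle f_i(t),w_i(t)\rangle-\int_0^t\langle f_i+\tau f_i',w_i\rangle\\&+\int_0^t\tau\int_\Omega g_n(u_n)\,\partial_\tau w_i .\end{aligned}$$

The first three terms on the right total at most $C+\frac t2\Phi(w_i(t))$, with $C$ independent of $n$. Since $g_n$ is bounded, $\sqrt t\,\partial_tw_i$ is bounded in $L^2(Q_T)$ for fixed $n$. It therefore converges weakly to $\sqrt t\,\partial_tu_n$.

Put $\Psi_n(v)=\int_\Omega\int_0^{v(x)}g_n(\xi)\,d\xi\,dx$, so that $0\le\Psi_n(v)\le\|v\|_q^q/q$. Passing to the limit in $i$ gives

$$\int_0^t\tau\|\partial_\tau u_n\|_2^2+\frac t2\Phi(u_n(t))\le C+\int_0^t\tau\frac d{d\tau}\Psi_n(u_n)\le C+t\Psi_n(u_n(t))<\infty .$$

By (22) the last term can be absorbed, and

$$\int_0^Tt\|\partial_tu_n\|_2^2\,dt+\sup_{0<t\le T}t\,\Phi(u_n(t))\le C. \tag{23}$$

By Lemma 6 and (21), a subsequence of $u_n$ converges in $C([0,T];L^r)$ to some $u$ with $|u|\le U$. By dominated convergence, $u_n\to u$ in $L^q(Q_T)$ and $g_n(u_n)\to g(u)$ in $L^{q'}(Q_T)$. Thus $u$ is a solution with all the properties in Theorem 3(a). By lower semicontinuity it lies in $L^p(0,T;W)$ and satisfies (23). This gives (1); the weak continuity follows from boundedness in $W$ and continuity in $L^r$.

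It remains to check the equation in $V^*$. For $v\in V$, an $L^2$ solution $w$ with right-hand side $h$ satisfies

$$\tfrac12\Big[\|w-v\|_2^2\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\big(\Phi(w)-\Phi(v)\big)\le\int_{t_1}^{t_2}\!\!\int_\Omega h(w-v).$$

The convergences above carry this inequality from $w_i$ to $u_n$, and then to $u$. Differentiate in time and use the separability of $V$. For a.e. $t$, we find that $g(u)+f-u_t$ is a subgradient of $\Phi|_V$ at $u(t)$. Since $\Phi$ is Gâteaux differentiable on $V$, this subgradient equals $\mathcal Lu(t)$. Finally, the equation and $q'<p'$ give $u_t\in L^{q'}(0,T;V^*)$. ∎

### (b) Boundedness and uniqueness

We treat all solutions such that, for some $\delta>0$,

$$u\in L^{q-1+\delta}(Q_T),\qquad\lim_{k\to\infty}\ \sup_t\,k^{q-p}\mu(u(t),k)^\sigma=0. \tag{24}$$

The second condition holds if $u\in C([0,T];L^r)$ with $r\ge r_c$, or if $u\in L^\infty(0,T;L^r)$ with $r>r_c$. The solution from Theorem 3(a) satisfies the first condition. For $r>1$ take $\delta=r-1$. For $r=1$ use (8) and $q-1<p-1+\sigma$.

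**Boundedness.** Fix $\epsilon>0$. For $k_*\ge1$, set

$$\ell(t)=k_*+(\epsilon/t)^{1/(q-2)}+\int_0^t\|f\|_\infty,\qquad\ell_j=2^j\ell,\qquad Y_j=\iint_{\{|u|>\ell_j\}}|u|^{q-1}.$$

Then $|f|-\ell_j'\le\ell_j^{q-1}/((q-2)\epsilon)$ for $j\geq0$. Apply (5) on $[t_0,T]$ and let $t_0\to0$. The initial term tends to zero, because $u\in C([0,T];L^1)$ and $\ell_j(t_0)\to\infty$. Hence

$$\int_0^TD(u,\ell_j)\le C_\epsilon Y_j .$$

By (6) and (24),

$$Y_j-Y_{j+1}\le2^{q-1}\int_0^T\ell_j^{q-1}\mu(u,\ell_j)\le o(1)\int_0^TD(u,\ell_j)\le o(1)\,C_\epsilon Y_j,$$

where $o(1)\to0$ as $k_*\to\infty$, uniformly in $j$. Choose $k_*$ so large that $Y_{j+1}\ge2^{-\delta/2}Y_j$ for all $j$. Then

$$2^{-j\delta/2}Y_0\le Y_j\le2^{-j\delta}\iint_{Q_T}|u|^{q-1+\delta}.$$

Letting $j\to\infty$ gives $Y_0=0$. So $\|u(t)\|_\infty\le\ell(t)$ for a.e. $t$, and by continuity in $L^1$ for all $t>0$. Since $\epsilon$ was arbitrary, $t\|u(t)\|_\infty^{q-2}\to0$.

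**Uniqueness.** Let $u,v$ satisfy (24) with the same data and, without loss of generality, the same $\delta$. Put

$$F(t)=\int_0^t\|g(u)-g(v)\|_1 .$$

By (4), $\|u(t)-v(t)\|_1\le F(t)$. By Hölder's inequality, $F(t)\le Ct^\alpha$ with $\alpha=\delta/(q-1+\delta)$. The bounds just proved give

$$F'(t)\le(q-1)\max\big(\|u(t)\|_\infty,\|v(t)\|_\infty\big)^{q-2}F(t)\le\Big(\frac\alpha{2t}+C\Big)F(t).$$

Therefore $F(t)\le e^{Ct}(t/t_0)^{\alpha/2}F(t_0)$, which tends to $0$ as $t_0\to0$. So $u=v$.

**Strong solutions are covered.** Let $u$ be a strong solution in the sense of [GW], and let $w=\mathcal S(w_0,h)$ be an $L^2$ solution. Test the difference of their equations with bounded Lipschitz approximations of $\operatorname{sign}(u-w)$. These belong to $W\cap L^\infty\subset V$. Integrating from $t_0$ and letting $t_0\to0$ gives

$$\|u(t)-w(t)\|_1\le\|u_0-w_0\|_1+\|g(u)+f-h\|_{L^1(Q_T)}.$$

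Letting $(w_0,h)\to(u_0,g(u)+f)$ in $L^1$ shows that $u$ is a solution in our sense. It satisfies (24) with $\delta=1$ when $r>r_c$, so it is unique. ∎
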